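\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bV}{\boldsymbol{V}}
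\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bnabla}{\boldsymbol{\nabla}}
\newcommand{\bcdot}{\boldsymbol{\cdot}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bD}{\mathbf{D}}

\begin{document}

\title{Stokes asymptotes of steady Navier-Stokes flows\\ in the plane: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a two-dimensional exterior domain, a Stokes flow that vanishes at infinity
has an asymptote of order $|\bx|^{-1}$ depending on four parameters. Guillod
proved that a steady Navier-Stokes flow can share this asymptote only if it is
the sum of a source and a vortex, and that it can share both the velocity and
the pressure asymptotes only if these are zero. A short and self-contained
proof of the linear and nonlinear statements is given. The nonlinear statement
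follows by rescaling one integral identity, without solving or estimating any
Stokes problem. The argument needs no rate of convergence and no hypothesis on
the velocity gradient, and it also determines the net force and the net torque.
The linear expansion follows from one pointwise bound on kernels of degree $-1$.

\bigskip
\noindent\textit{MSC class:} 35Q30, 35B40, 76D05, 76D07
\end{abstract}

\section{Introduction}

Let $B\subset\R^2$ be a compact, simply connected body with smooth boundary. A
steady incompressible flow in $\Omega=\R^2\setminus B$ that is at rest at
infinity satisfies
\begin{equation}\label{eq:ns}
\Delta\bu-\bnabla p=\nu\,\bu\bcdot\bnabla\bu+\bff\,,\qquad
\bnabla\bcdot\bu=0\,,\qquad
\lim_{|\bx|\to\infty}\bu=\bzero\,.
\end{equation}
The real parameter $\nu$ switches between the Stokes equations ($\nu=0$) and
the Navier-Stokes equations ($\nu\neq0$). The values of $\bu$ on $\partial B$
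are arbitrary and will play no role. The first equation reads
$\bnabla\bcdot\bT=\bff$, where
\[
\bT=\bnabla\bu+(\bnabla\bu)^T-p\,\mathbf{1}-\nu\,\bu\otimes\bu\,.
\]
With $\bn$ the unit normal pointing out of $B$, the flux, the net force and the
net torque are
\[
\Phi=\int_{\partial B}\bu\bcdot\bn\,,\qquad
\bF=\int_\Omega\bff+\int_{\partial B}\bT\bn\,,\qquad
M=\int_\Omega\bx^\perp\bcdot\bff+\int_{\partial B}\bx^\perp\bcdot\bT\bn\,.
\]
By the divergence theorem they do not change if $B$ is replaced by a larger
disk, which also defines them when the solution is not regular up to
$\partial B$.

For $\nu=0$ and $\bff=\bzero$, \citet{CF} showed that a bounded velocity
requires $\bF=\bzero$, which explains the Stokes paradox. The leading term of
a decaying Stokes flow then belongs to the family
\begin{equation}\label{eq:profile}
\begin{aligned}
\bu_1&=\frac{1}{4\pi r}\Bigl[\bigl(2A_0-A_1\cos2\theta-A_2\sin2\theta\bigr)\be_r
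-A_3\be_\theta\Bigr]\,,\\
p_1&=\frac{-1}{2\pi r^2}\bigl[A_1\cos2\theta+A_2\sin2\theta\bigr]\,,
\end{aligned}
\end{equation}
where $\bA=(A_0,A_1,A_2,A_3)\in\R^4$. At this rate of decay the linear and
nonlinear terms of \eqref{eq:ns} have the same size, so there is no reason for
\eqref{eq:profile} to describe a Navier-Stokes flow. In three dimensions,
\citet{DG} proved that the Stokes fundamental solution is never the leading
term, and \citet{KS} showed that for small flows this role is played by a
Landau solution. The two-dimensional question was answered by
\citet[Theorem~4.1]{Guillod}. We prove his theorem in the following form.

\begin{thm}\label{thm:main}
Let $\varepsilon\in(0,1)$ and $\nu\in\R$. Assume that $\bff\in C^0(\Omega)$,
that $(1+|\bx|^{3+\varepsilon})\bff$ is bounded, and that
$(\bu,p)\in C^2(\Omega)\times C^1(\Omega)$ solves \eqref{eq:ns}.
\begin{enumerate}
\item If $\nu=0$, there are $\bA\in\R^4$ and $p_\infty\in\R$ such that
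\begin{equation}\label{eq:expansion}
\bu=\bu_1+O(r^{-1-\varepsilon})\,,\quad
\bnabla\bu=\bnabla\bu_1+O(r^{-2-\varepsilon})\,,\quad
p=p_\infty+p_1+O(r^{-2-\varepsilon})\,.
\end{equation}
Furthermore $\bF=\bzero$, $A_0=\Phi$, $A_3=M$, and $A_1,A_2,A_3$ are given by
the integrals \eqref{eq:Ai}, which involve only $\bu$ and $\bff$.
\item If $\nu\neq0$ and $\bu=\bu_1+o(r^{-1})$ for some $\bA\in\R^4$, then
\[
A_1=A_2=0\,,\qquad A_0=\Phi\,,\qquad\bF=\bzero\,,\qquad
M=\Bigl(1+\frac{\nu\Phi}{4\pi}\Bigr)A_3\,.
\]
If also $p=p_\infty+p_1+o(r^{-2})$ for some $p_\infty\in\R$, then $\bA=\bzero$
and $\Phi=M=0$. In that case $\bu$ equals the remainder $\bu-\bu_1$, so it is
$O(r^{-1-\varepsilon})$ whenever the remainder is.
\end{enumerate}
\end{thm}

\begin{rem}
The second part is stated by \citet{Guillod} with the remainders
$O(r^{-1-\varepsilon})$ and $O(r^{-2-\varepsilon})$ in place of $o(r^{-1})$ and
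$o(r^{-2})$. Two further points of comparison should be noted.
\begin{enumerate}
\item[(a)] The free constant in the pressure is implicit there, and $p_1$ is
printed with $4\pi$ in place of $2\pi$. The value $2\pi$ is forced by
\eqref{eq:polar} below and agrees with Lemma~3.3 of that work. This does not
affect the second part, where $p_1=0$.
\item[(b)] The last clause there derives $\bF=\bzero$ and $M=A_3$ from an extra
hypothesis on $\bnabla\bu$. If the hypothesis on the pressure is still in
force, this is contained in Theorem~\ref{thm:main}, with $M=A_3=0$. Otherwise
$\bF=\bzero$ still holds, but the factor $1+\nu\Phi/4\pi$ cannot be omitted.
Indeed, for $A_1=A_2=0$ and any $A_0,A_3$, the pair
$(\bu_1,-\frac{\nu}{2}|\bu_1|^2)$ solves \eqref{eq:ns} outside a disk with
$\bff=\bzero$, and its torque is $(1+\nu A_0/4\pi)A_3$.
\end{enumerate}
\end{rem}

The original proof extends the flow to $\R^2$ by means of a stream function and
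a flux carrier, and expands the Stokes potentials. It then constructs
explicitly the second iterate, that is, the Stokes flow driven by
$\nu\bu_1\bcdot\bnabla\bu_1$, and uses the linear estimates again to show that
the remainder cannot cancel it. None of these steps is needed here for the
nonlinear statement. We write the balance of momentum against a test field that
is a rigid motion near the body, and we let the scale of the test field tend to
infinity. A translation gives the force, a rotation gives the torque, and the
zero motion shows that $\bu_1\bcdot\bnabla\bu_1$ is a gradient. One Fourier
coefficient of this last condition gives $A_1=A_2=0$.

Passing to a scale-invariant limit is an idea taken from
\citet[\S3 and \S5]{Sverak}. He derived the ordinary differential equations for
such limits in the plane and, following \citet{Hamel}, classified their
solutions of zero flux by means of elliptic integrals. He concluded that the
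Stokes flow of a force dipole has no small asymptotically homogeneous nonlinear
counterpart. The condition on $\bu_1$ used below can also be read off from his
equations. We need no classification, because $\bu_1$ already solves the Stokes
equations. Computing forces by volume integrals against truncated rigid motions
is a standard device.

For the linear statement we follow the classical route of a cut-off, the
fundamental solution and Liouville's theorem \citep[Chapter~V]{Galdi}.
Expansions of the logarithmic potential are proved by
\citet[Lemma~3.2]{Guillod} and \citet[Lemma~2.1]{HK}. We avoid them by expanding
only $\bnabla\bu$ and $p$, whose kernels are homogeneous of degree $-1$, and by
recovering $\bu$ through integration along rays. The only facts used without
proof are the fundamental solutions of the Laplace and Stokes equations and
elementary distribution theory.

\subsection{Notations}

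Polar coordinates are denoted by $(r,\theta)$, and we set
$\bx^\perp=(-x_2,x_1)$ and $\bnabla^\perp=(-\partial_2,\partial_1)$. All symbols
$O$ and $o$ refer to $r\to\infty$ and are uniform in $\theta$. The sign
$\lesssim$ means an inequality up to a constant factor. The hypotheses of
Theorem~\ref{thm:main} on $\varepsilon$, $\bff$ and $(\bu,p)$ are in force
throughout.

We fix $R$ with $B\subset\{r<R\}$. A \emph{truncation} of an affine vector field
$\bl$ is a field $\bphi\in C_0^\infty(\R^2,\R^2)$ equal to $\bl$ for $r\leq2R$.
If $\bl$ is divergence-free, it has divergence-free truncations: write
$\bl=\bnabla^\perp\psi$ and multiply $\psi$ by a cut-off function.

Finally, we write $\bu_1=r^{-1}\bigl(a(\theta)\be_r+b\,\be_\theta\bigr)$, so that
$b=-A_3/4\pi$, $\int_0^{2\pi}a=A_0$, $a'''=-4a'$ and $p_1=-a''/(2r^2)$. In
$\R^2\setminus\{\bzero\}$ the field $\bu_1$ is divergence-free, and
differentiation in polar coordinates gives
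\begin{equation}\label{eq:polar}
\Delta\bu_1=\frac{a''\be_r+2a'\be_\theta}{r^3}=\bnabla p_1\,,\qquad\quad
\bu_1\bcdot\bnabla\bu_1=-\frac{a^2+b^2-ba'}{r^3}\,\be_r\,.
\end{equation}

\section{Invariant quantities and scaling}

In this section $\nu\in\R$ is arbitrary, and $\bl=\bc+\mu\bx^\perp$ is a rigid
motion, with $\bc\in\R^2$ and $\mu\in\R$. We first express the force and the
torque without any derivative of the solution.

\begin{lem}\label{lem:balance}
For every truncation $\bphi$ of $\bl$,
\begin{equation}\label{eq:balance}
\bF\bcdot\bc+\mu M=\int_\Omega\Bigl(\bu\bcdot\Delta\bphi+p\,\bnabla\bcdot\bphi
+\nu\,\bu\otimes\bu:\bnabla\bphi+\bff\bcdot(\bl-\bphi)\Bigr)\,.
\end{equation}
Each of the four terms of the integrand vanishes for $r\leq2R$.
\end{lem}

\begin{proof}
The symmetric part $\bD$ of $\bnabla\bphi$ vanishes for $r\leq2R$, as do
$\Delta\bphi$ and $\bl-\bphi$. This gives the last assertion. We multiply
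$\bnabla\bcdot\bT=\bff$ by $\bphi$ and integrate by parts twice over $\{r>R\}$:
\begin{align*}
\int_{r>R}\bff\bcdot\bphi+\int_{r=R}\bl\bcdot\bT\be_r
&=-\int_{r>R}\bT:\bD\\
&=\int_{r>R}\Bigl(\bu\bcdot\bigl(\Delta\bphi+\bnabla(\bnabla\bcdot\bphi)\bigr)
+p\,\bnabla\bcdot\bphi+\nu\,\bu\otimes\bu:\bnabla\bphi\Bigr)\,.
\end{align*}
The integral of $\bu\bcdot\bnabla(\bnabla\bcdot\bphi)$ is zero, because $\bu$ is
divergence-free and $\bnabla\bcdot\bphi$ has compact support in $\{r>R\}$. Adding
$\int_{r>R}\bff\bcdot(\bl-\bphi)$ to both sides gives \eqref{eq:balance}.
\end{proof}

\begin{prop}\label{prop:limit}
Assume that $\bu=\bu_1+o(r^{-1})$, and let $\bphi\in C_0^\infty(\R^2,\R^2)$
equal $\bl$ near the origin. If $\bnabla\bcdot\bphi=0$, or if
$p=p_1+o(r^{-2})$, then
\begin{equation}\label{eq:limit}
\lim_{\lambda\to\infty}\bigl(\lambda\bF\bcdot\bc+\mu M\bigr)
=\int_{\R^2}\Bigl(\bu_1\bcdot\Delta\bphi+p_1\bnabla\bcdot\bphi
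+\nu\,\bu_1\otimes\bu_1:\bnabla\bphi\Bigr)\,.
\end{equation}
\end{prop}

\begin{proof}
For large $\lambda$, the field $\lambda\bphi(\bx/\lambda)$ is a truncation of
$\lambda\bc+\mu\bx^\perp$. Inserting it into \eqref{eq:balance} and changing
variables, we get
\[
\lambda\bF\bcdot\bc+\mu M=\int\Bigl(\bu^\lambda\bcdot\Delta\bphi
+p^\lambda\bnabla\bcdot\bphi+\nu\,\bu^\lambda\otimes\bu^\lambda:\bnabla\bphi
+\bff^\lambda\bcdot(\bl-\bphi)\Bigr)\,,
\]
where $\bu^\lambda(\bx)=\lambda\bu(\lambda\bx)$,
$p^\lambda(\bx)=\lambda^2p(\lambda\bx)$ and
$\bff^\lambda(\bx)=\lambda^3\bff(\lambda\bx)$. The first three terms are
supported in a fixed annulus, on which $\bu^\lambda\to\bu_1$ uniformly. The
pressure term is either absent, or $p^\lambda\to p_1$ uniformly on this annulus.
The last term contributes $O(\lambda^{-\varepsilon})$, since
$|\bff^\lambda|\lesssim\lambda^{-\varepsilon}r^{-3-\varepsilon}$, while
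$\bl-\bphi$ vanishes near the origin and is $O(r)$.
\end{proof}

\begin{cor}\label{cor:invariants}
If $\bu=\bu_1+o(r^{-1})$, then $\Phi=A_0$, $\bF=\bzero$ and
$M=(1+\nu\Phi/4\pi)A_3$.
\end{cor}

\begin{proof}
The flux through a large circle equals $\Phi$ and is $A_0+o(1)$, so $\Phi=A_0$.
For $\bl=\bc$ and $\bphi$ divergence-free, the limit \eqref{eq:limit} is finite,
so $\bF\bcdot\bc=0$ for all $\bc$. For $\bl=\bx^\perp$ we take the
divergence-free field $\bphi=\eta(r)\bx^\perp$, where $\eta$ is smooth, equal to
$1$ near $r=0$ and to $0$ for large $r$. Then
$\Delta\bphi=(r\eta''+3\eta')\be_\theta$ and
$\bu_1\otimes\bu_1:\bnabla\bphi=ab\,\eta'/r$. Since $\int_0^\infty\eta'=-1$ and
$\int_0^\infty r\eta''=1$, we obtain
\[
M=\int_0^{2\pi}\!\!\int_0^\infty b\,\bigl(r\eta''+3\eta'+\nu a\eta'\bigr)\,
\rd r\,\rd\theta=-b\,(4\pi+\nu A_0)=\Bigl(1+\frac{\nu\Phi}{4\pi}\Bigr)A_3\,.
\qedhere
\]
\end{proof}

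\section{Stokes equations}

We now take $\nu=0$. The following lemma is the only estimate required.

\begin{lem}\label{lem:kernel}
Let $K\in C^2(\R^2\setminus\{\bzero\})$ be homogeneous of degree $-1$, and let
$h\in C^0(\R^2)$ satisfy $|h(\by)|\lesssim(1+|\by|)^{-3-\varepsilon}$. Then
\[
(K*h)(\bx)=K(\bx)\int_{\R^2}h-\bnabla K(\bx)\bcdot\int_{\R^2}\by\,h(\by)\,\rd^2\by
+O(r^{-2-\varepsilon})\,.
\]
\end{lem}

\begin{proof}
For $\bx\neq\bzero$ and $\by\neq\bx$ we have
\[
\bigl|K(\bx-\by)-K(\bx)+\by\bcdot\bnabla K(\bx)\bigr|
\lesssim\frac{|\by|^2}{|\bx|^2\,|\bx-\by|}\,.
\]
For $|\by|\leq|\bx|/2$ this is Taylor's formula. For $|\by|\geq|\bx|/2$ it holds
for each of the three terms separately, because $|\bx|\leq2|\by|$ and
$|\bx-\by|\leq3|\by|$. The error is therefore at most a multiple of
\[
\frac{1}{|\bx|^2}\int_{\R^2}\frac{\rd^2\by}{|\by|^{1+\varepsilon}\,|\bx-\by|}
=\frac{1}{|\bx|^{2+\varepsilon}}\int_{\R^2}
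\frac{\rd^2\by}{|\by|^{1+\varepsilon}\,|\be_1-\by|}\,,
\]
and the last integral is finite since $0<\varepsilon<1$.
\end{proof}

We use the fundamental solutions
\[
G=\frac{\log r}{2\pi}\,,\qquad
\bE=\frac{1}{4\pi}\bigl(\log r\,\mathbf{1}-\be_r\otimes\be_r\bigr)\,,
\]
which satisfy $\Delta G=\delta$, $\Delta\bE+\bnabla^2G=\delta\,\mathbf{1}$ and
$\bnabla\bcdot\bE=\bzero$ in the sense of distributions
\citep[\S IV.2]{Galdi}.

\begin{prop}\label{prop:stokes}
If $\nu=0$, then \eqref{eq:expansion} holds for some $\bA\in\R^4$ and
$p_\infty\in\R$. If $\bphi_1,\bphi_2,\bphi_3$ are divergence-free truncations of
$\bl_1=(x_1,-x_2)$, $\bl_2=(x_2,x_1)$ and $\bl_3=\bx^\perp$, then
\begin{equation}\label{eq:Ai}
A_i=\int_\Omega\bigl(\bu\bcdot\Delta\bphi_i+\bff\bcdot(\bl_i-\bphi_i)\bigr)\,,
\qquad i=1,2,3\,.
\end{equation}
\end{prop}

\begin{proof}
Let $\chi$ be smooth, with $\chi=0$ for $r\leq R$ and $\chi=1$ for $r\geq2R$. On
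$\R^2$ we define
\[
\bv=\chi\bu\,,\qquad q=\chi p\,,\qquad
\bg=\Delta\bv-\bnabla q\,,\qquad d=\bnabla\bcdot\bv\,.
\]
Then $\bg$ is continuous and equals $\bff$ for $r\geq2R$, and
$d=\bu\bcdot\bnabla\chi\in C_0^2(\R^2)$. The potentials
\[
\bV=\bE*\bg+\bnabla G*d\,,\qquad Q=d-\sum_k\partial_kG*g_k
\]
satisfy the same equations $\Delta\bV-\bnabla Q=\bg$ and $\bnabla\bcdot\bV=d$, in
the sense of distributions. The function $Q$ and the derivatives
$\partial_l\bV=\partial_l\bE*\bg+\bnabla G*\partial_ld$ are continuous, and all
their kernels are homogeneous of degree $-1$. We set
\[
\bC=\int_{\R^2}\bg\,,\qquad m_{jk}=\int_{\R^2}x_jg_k\,,\qquad
A_0=\int_{\R^2}d\,,\qquad A_i=\int_{\R^2}\bg\bcdot\bl_i\quad(i=1,2,3)\,,
\]
so that $A_1=m_{11}-m_{22}$, $A_2=m_{12}+m_{21}$ and $A_3=m_{12}-m_{21}$. With
$\xi_i=x_i/r$, we have
\[
4\pi r\,\partial_jE_{ik}=\delta_{ik}\xi_j-\delta_{ij}\xi_k
+(2\xi_j\xi_k-\delta_{jk})\xi_i\,,\qquad
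2\pi r^2\,\partial_j\partial_kG=\delta_{jk}-2\xi_j\xi_k\,,
\]
and $\sum_{j,k}m_{jk}(2\xi_j\xi_k-\delta_{jk})=A_1\cos2\theta+A_2\sin2\theta$.
Hence the fields \eqref{eq:profile} are
\[
\bu_1=A_0\bnabla G-\sum_{j,k}m_{jk}\,\partial_j\bE\,\be_k\,,\qquad
p_1=\sum_{j,k}m_{jk}\,\partial_j\partial_kG\,.
\]
Since $\int\partial_ld=0$ and $\int x_j\partial_ld=-\delta_{jl}A_0$,
Lemma~\ref{lem:kernel} gives
\begin{equation}\label{eq:VQ}
\bnabla\bV=\bnabla(\bE\bC+\bu_1)+O(r^{-2-\varepsilon})\,,\qquad
Q=-\bC\bcdot\bnabla G+p_1+O(r^{-2-\varepsilon})\,.
\end{equation}

The pair $(\bv-\bV,q-Q)$ solves the homogeneous Stokes equations in $\R^2$, so
$q-Q$ is harmonic and $\bv-\bV$ is biharmonic. As $\bv$ is bounded and
$\bnabla\bV=O(r^{-1})$, we have $\bv-\bV=O(\log r)$. Thus $\bv-\bV$ is a tempered
distribution whose Fourier transform is supported at the origin. It is therefore
a polynomial, and by the growth bound a constant. It follows that $q-Q$ is a
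constant $p_\infty$ as well.

By \eqref{eq:VQ}, the field $\bw=\bu-\bE\bC-\bu_1$ now satisfies
$\bnabla\bw=O(r^{-2-\varepsilon})$, so it has a finite limit along every ray.
Since $\bu$ and $\bu_1$ tend to zero and $\bE\bC=\frac{\log r}{4\pi}\bC+O(1)$,
this forces $\bC=\bzero$. Then $\bw$ tends to zero, and
\[
\bw(r,\theta)=-\int_r^\infty\partial_s\bw(s,\theta)\,\rd s=O(r^{-1-\varepsilon})\,.
\]
Together with \eqref{eq:VQ}, this proves \eqref{eq:expansion}.

Finally, $\int\bg\bcdot\bphi_i=\int\bv\bcdot\Delta\bphi_i$ because $\bphi_i$ is
divergence-free, so
$A_i=\int\bv\bcdot\Delta\bphi_i+\int\bg\bcdot(\bl_i-\bphi_i)$. Both integrands
vanish for $r\leq2R$, and elsewhere $\bv=\bu$ and $\bg=\bff$. This is
\eqref{eq:Ai}.
\end{proof}

\section{Navier-Stokes equations}

It remains to apply Proposition~\ref{prop:limit} to the rigid motion
$\bl=\bzero$. Nothing from the previous section is used.

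\begin{prop}\label{prop:ns}
If $\nu\neq0$ and $\bu=\bu_1+o(r^{-1})$, then $A_1=A_2=0$. If also
$p=p_1+o(r^{-2})$, then $\bA=\bzero$.
\end{prop}

\begin{proof}
Let $\bphi\in C_0^\infty(\R^2\setminus\{\bzero\},\R^2)$ be divergence-free. By
\eqref{eq:limit} with $\bl=\bzero$, an integration by parts and
\eqref{eq:polar},
\begin{equation}\label{eq:k}
0=\int_{\R^2}\bigl(\Delta\bu_1-\bnabla p_1-\nu\,\bu_1\bcdot\bnabla\bu_1\bigr)
\bcdot\bphi=\nu\int_{\R^2}\frac{k(\theta)}{r^3}\,\be_r\bcdot\bphi\,,
\qquad k=a^2+b^2-ba'\,.
\end{equation}
Taking $\bphi=\bnabla^\perp\zeta$ with
$\zeta\in C_0^\infty(\R^2\setminus\{\bzero\})$, for which
$\be_r\bcdot\bphi=-r^{-1}\partial_\theta\zeta$, we find that $k$ is constant. If
$(A_1,A_2)\neq(0,0)$, then $a$ is a trigonometric polynomial of degree exactly
two. Then $a^2$ has degree exactly four, whereas $b^2-ba'$ has degree at most
two, so $k$ is not constant. Hence $A_1=A_2=0$, and $a$ is constant.

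Under the hypothesis on the pressure, Proposition~\ref{prop:limit} gives
\eqref{eq:k} without the restriction $\bnabla\bcdot\bphi=0$. Therefore
$k=a^2+b^2=0$, that is, $A_0=A_3=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first part is Proposition~\ref{prop:stokes} followed by
Corollary~\ref{cor:invariants} with $\nu=0$. For the second part we may assume
$p_\infty=0$, since adding a constant to $p$ changes neither \eqref{eq:ns} nor
$\bF$ and $M$. It is then Proposition~\ref{prop:ns} together with
Corollary~\ref{cor:invariants}.
\end{proof}

\end{document}
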